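\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xspace}

\newtheoremstyle{alg}{6pt}{6pt}{}{}{\bfseries}{.}{\newline}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{alg}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\veps}{\varepsilon}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Cent}{\mathrm{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fix}{fix}

\newcommand{\algNC}{\textsc{NonCommuting}\xspace}
\newcommand{\algTC}{\textsc{ThreeCycles}\xspace}
\newcommand{\algCP}{\textsc{CollectPoints}\xspace}
\newcommand{\algIm}{\textsc{Image}\xspace}
\newcommand{\algVer}{\textsc{Verify}\xspace}
\newcommand{\algMain}{\textsc{Recognise}\xspace}
\newcommand{\fail}{\textsc{fail}\xspace}

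\title{Recognising alternating groups of unknown degree\\
through the centraliser of a $3$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambor, Leuner, Niemeyer and Plesken proved that black-box alternating and
symmetric groups can be recognised constructively in time nearly linear in an
upper bound $N$ for the degree. We give a short proof of their theorem. It also
saves a factor $\log N$ in the running time and needs storage for only a bounded
number of group elements.

The main tool is a formula for uniformly distributed elements of the centraliser
of a $3$-cycle. All probability estimates are elementary counting arguments, and
none involves a machine computation.
\end{abstract}

\section{Introduction}

Algorithms for finite matrix groups need explicit isomorphisms between the simple
groups they encounter and standard copies of these groups. For black-box
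alternating and symmetric groups of known degree, such isomorphisms were
constructed by Bratus and Pak~\cite{BP} and by Beals, Leedham-Green, Niemeyer,
Praeger and Seress~\cite{BLNPS}. Jambor, Leuner, Niemeyer and
Plesken~\cite{JLNP} showed that an upper bound for the degree is enough. The
purpose of this paper is to give a simpler proof of their result.

Let $\mu$ bound the cost of one operation in the black-box group $G$ (a product,
an inverse or a test for equality), and let $\rho$ bound the cost of drawing an
independent, uniformly distributed element of $G$. Logarithms are natural unless
a base is shown.

\begin{theorem}\label{thm:main}
Given a black-box group $G=\langle X\rangle$, a bound $N\in\N$ and $0<\veps<1$,
Algorithm~\ref{alg:main}, \algMain, either reports failure or returns an integer
$n$ with $9\le n\le N$ and an isomorphism $\lambda$ from $G$ onto $\Alt_n$ or
$\Sym_n$. If such an isomorphism exists, then the probability of failure is at
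most $\veps$. On every input the running time is
\[
  \mcO\bigl(N\log(N)\,\lceil\log\veps^{-1}\rceil\,(|X|\mu+\rho)\bigr),
\]
and $\mcO(1)$ group elements are stored at a time. Afterwards each value of
$\lambda$ or $\lambda^{-1}$ can be computed deterministically with
$\mcO(n\log n)$ group operations.
\end{theorem}

This contains \cite[Theorem~1.1]{JLNP}, which has $\log(N)^2$ in place of
$\log(N)$ and stores $\mcO(\log N)$ group elements.

Most of the algorithm in \cite{JLNP} serves to pass from a $3$-cycle to standard
generators. It searches for so-called bolstering elements, builds from them a
cycle through three quarters of the points, and extends this cycle by means of
suitably adjusted conjugates. We replace all of this by one loop, which rests on
the following observation.

\begin{theorem}\label{thm:cent}
Let $n\ge9$, $G\in\{\Alt_n,\Sym_n\}$ and $c=(1,2,3)$. Choose $r$ uniformly among
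the elements of $G$ for which the supports of $c$ and $c^r$ share exactly one
point, and put $h:=r(cc^r)^2$.
\begin{enumerate}
\item The element $h$ is uniformly distributed in the centraliser $\Cent_G(c)$.
\item For each $i$ with $5\le i\le n$, the probability that
$(1,2,4)^{h^j}=(1,2,i)$ for some $1\le j\le n$ is at least $1/9$.
\end{enumerate}
\end{theorem}

Thus $\mcO(\log N)$ such elements $h$ are likely to reveal every point $i$ in the
form of the $3$-cycle $(1,2,i)$. In this form a point is easily inserted into a
growing cycle.

Several of the ideas we use are due to others. Theorem~\ref{thm:cent}\,(1) is an
analogue for $3$-cycles of Bray's method for involution centralisers~\cite{Bray},
and uniformity follows by the same argument, which goes back to R.~Parker. From
\cite{JLNP} we take the construction of a $3$-cycle out of an involution of small
support and a non-commuting conjugate, as well as the idea of appending points
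encoded as $3$-cycles to a cycle. Niemeyer and Popiel~\cite{NP} proved that a
constant proportion of permutations power to an involution of small support, and
this fact accounts for the factor $\log N$ that we save. We count the same kind
of permutations as they do, but for the case needed here a union bound can
replace the estimates for restricted cycle structures used in \cite{JLNP,NP}.
Finally, the passage from standard generators to an isomorphism follows the plan
of \cite{BLNPS}. That step is quoted in \cite{JLNP}; we include a short version
with proof. Apart from textbook facts on $\Alt_n$, the only result we quote is
Carmichael's presentation.

Our numerical constants are chosen to keep the proofs short. They are much worse
than those in \cite{JLNP}, and we make no claim about performance in practice.

Section~\ref{sec:prelims} collects notation and Section~\ref{sec:outline}
sketches the algorithm. Section~\ref{sec:algo} contains the procedures and the
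proof of Theorem~\ref{thm:main}. The three probability estimates used there,
including Theorem~\ref{thm:cent}, are proved in Section~\ref{sec:prob}.

\section{Preliminaries}\label{sec:prelims}

Permutations act on the right, $y^z=z^{-1}yz$ and $[y,z]=y^{-1}y^z$. We write
$\supp y$ and $\fix y$ for the sets of points moved and fixed by $y$, and $|y|$
for the order of $y$. As in \cite{JLNP}, running time counts group operations and
random elements, and storage counts elements of $G$ other than the input.

The \emph{standard generators} of $\Alt_n$ are
\[
  s:=(1,2)^{n-3}(3,4,\dots,n)\qquad\text{and}\qquad t:=(1,2,3).
\]
By Carmichael~\cite{Carm} (see also \cite[Section~6.3]{CM}), for $n>3$ the
following are defining relations for $\Alt_n$ on these generators, where
$1\le j\le (n-2)/2$:
\begin{equation}\label{eq:pres}
\begin{aligned}
  &s^{n-2}=t^3=(st)^{n}=\bigl(t\,t^{s^j}\bigr)^2=1
     &&\text{if $n$ is odd},\\
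  &s^{n-2}=t^3=(st)^{n-1}=\bigl(t^{(-1)^j}t^{s^j}\bigr)^2=1
     &&\text{if $n$ is even}.
\end{aligned}
\end{equation}

We say that two permutations \emph{touch} if their supports share exactly one
point. The first part of the next lemma is classical.

\begin{lemma}\label{la:touch}
Let $y,z\in\Sym_n$ touch in the point $a$.
\begin{enumerate}
\item The conjugate $y^z$ arises from $y$ by replacing $a$ with the point
$a^z\notin\supp y$, and $[y,z]$ is a $3$-cycle.
\item If $y$ and $z$ are $3$-cycles, then $z^{(yz)^2}=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\supp y$ the permutation $z$ agrees with $\tau:=(a,a^z)$. Hence $y^z=y^\tau$
and $[y,z]=\tau^y\tau=(a^y,a^z)(a,a^z)$, which gives (1). In (2) we may take
$y=(1,2,3)$ and $z=(1,4,5)$. Then $yz=(1,2,3,4,5)$, so $z^{(yz)^2}=(3,1,2)=y$.
\end{proof}

\section{Outline of the algorithm}\label{sec:outline}

Suppose that $G$ is $\Alt_n$ or $\Sym_n$ with $9\le n\le N$. One pass of the
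algorithm has three steps.

The first step powers a random element to an involution and forms the commutator
with a conjugate. With probability bounded away from zero this leads to two
$3$-cycles which, for a suitable numbering of the points, are $c=(1,2,3)$ and
$v=(1,2,4)$.

The second step conjugates $v$ by the powers of random elements of $\Cent_G(c)$.
It keeps a single element $g$ whose support records the points met so far. Once
all points have been met, their number is $n$, and $g,c$ are the standard
generators.

The third step is deterministic and assumes nothing about $G$. It either rejects
$g$ and $c$ or turns them into a proven isomorphism. For this reason the first
two steps never have to detect that something has gone wrong.

\section{The algorithm in detail}\label{sec:algo}

For each step we first describe the procedure, then its output, and then its
cost. The cost bounds hold for arbitrary black-box groups. We assume $N\ge9$,
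since otherwise the algorithm can report failure at once.

\subsection{Construction of two $3$-cycles}

\begin{algorithm}[\algNC]\label{alg:nc}
\textit{Input:} A group $G$, an element $y\in G$ and $N\in\N$.\\
\textit{Output:} An element $r\in G$.\\
\textit{Algorithm:} Draw up to $N$ random elements $r\in G$, and return the first
one with $[y,y^r]\ne1$. If there is none, return $1$.
\end{algorithm}

For $G\in\{\Alt_n,\Sym_n\}$ we say that a call \emph{succeeds} if $y$ and $y^r$
touch. By Proposition~\ref{prop:touch}, this has probability at least $1/21$
whenever $9\le n\le N$ and $2\le|\supp y|\le\sqrt n+1$.

\begin{algorithm}[\algTC]
\textit{Input:} A group $G$ and $N\in\N$.\\
\textit{Output:} Elements $c,v\in G$.\\
\textit{Algorithm:}
\begin{enumerate}
\item Draw a random $x\in G$ and set $y:=x$. For each odd $j$ with $3\le j\le N$,
replace $y$ by $y^j$.
\item Repeat $\lfloor\log_2N\rfloor$ times: if $y^2\ne1$, replace $y$ by $y^2$.
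\item Set $r:=\algNC(G,y,N)$ and $c:=[y,y^r]$.
\item Set $r:=\algNC(G,c,N)$ and $v:=c^{(c^r)}$. Return $c,v$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:tc}
Let $G\in\{\Alt_n,\Sym_n\}$ with $9\le n\le N$. With probability at least
$10^{-5}\cdot21^{-2}$, the points can be renumbered so that the output of \algTC
is $c=(1,2,3)$ and $v=(1,2,4)$.
\end{lemma}
\begin{proof}
Step~1 raises $x$ to an odd exponent which is divisible by the odd part of every
cycle length. So $y$ then generates the Sylow $2$-subgroup of $\langle x\rangle$,
which has order at most $N$. If $|x|$ is even, Step~2 therefore ends with
$y=x^{|x|/2}$. By Proposition~\ref{prop:inv}, with probability at least $10^{-5}$
we obtain an involution moving at most $\sqrt n+1$ points. Now apply
Proposition~\ref{prop:touch} and Lemma~\ref{la:touch}\,(1) twice. If the call in
Step~3 succeeds, then $c$ is a $3$-cycle. If the call in Step~4 succeeds as well,
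then $v$ arises from $c$ by replacing one point.
\end{proof}

\begin{lemma}\label{la:tccost}
\algTC takes time $\mcO(N\log(N)\mu+N\rho)$ and stores $\mcO(1)$ group elements.
\end{lemma}
\begin{proof}
Each of the fewer than $N$ powers in Step~1 needs $\mcO(\log N)$ operations by
repeated squaring, and a call to \algNC takes time $\mcO(N(\mu+\rho))$.
\end{proof}

\subsection{Construction of standard generators}

For $c=(1,2,3)$ and $i\ge4$ we have
\begin{equation}\label{eq:append}
  c^{-1}\,(1,2,i)\,c^{-1}=(1,2)(3,i).
\end{equation}
Multiplying by this element appends a new point $i$ to a cycle through $3$, while
the factor $(1,2)$ takes care of the parity.

\begin{algorithm}[\algCP]
\textit{Input:} A group $G$, elements $c,v\in G$ and $N\in\N$.\\
\textit{Output:} An element $g\in G$ and $k\in\N$.\\
\textit{Algorithm:}
\begin{enumerate}
\item Set $g:=c^{-1}vc^{-1}$ and $k:=4$.
\item Perform $\lceil189\log(2N)\rceil$ rounds of the following.
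  \begin{enumerate}
  \item Set $r:=\algNC(G,c,N)$ and $h:=r(cc^r)^2$. If $c^h\ne c$, end this round.
  \item For $u=v^h,v^{h^2},\dots,v^{h^N}$ in turn: if $u^g\in\{u,u^{-1}\}$, set
  $g:=gc^{-1}uc^{-1}$ and $k:=k+1$.
  \end{enumerate}
\item Return $g,k$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:cp}
Let $G\in\{\Alt_n,\Sym_n\}$ with $9\le n\le N$, and let $c=(1,2,3)$ and
$v=(1,2,4)$. With probability at least $1/2$, \algCP returns $k=n$ and an element
$g$ such that $(g,c)=(s,t)$ after renumbering the points.
\end{lemma}
\begin{proof}
We claim that at all times
\begin{equation}\label{eq:inv}
  g=(1,2)^{k-3}(3,a_4,\dots,a_k)
\end{equation}
with distinct points $a_4,\dots,a_k\ge4$, where $a_4=4$. After Step~1 this holds
by \eqref{eq:append}. In Step~2(b) the element $h$ centralises $c$, so it acts on
$\{1,2,3\}$ as a power of $c$. Hence $u$ is $(1,2,i)$, $(2,3,i)$ or $(3,1,i)$ for
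some $i\ge4$. The test $u^g\in\{u,u^{-1}\}$ asks whether $\supp u$ is invariant
under $g$.

The sets $\{2,3,i\}$ and $\{3,1,i\}$ are never invariant: if $k=4$, then $g$
interchanges $1$ and $2$, and if $k\ge5$, then an invariant set containing $3$
contains both $a_4$ and $a_5$. The set $\{1,2,i\}$ is invariant exactly when
$i\notin\{a_4,\dots,a_k\}$. In that case, by \eqref{eq:append}, the new value of
$g$ is $(1,2)^{k-2}(3,a_4,\dots,a_k,i)$. This proves the claim. It also shows
that $i$ is among the $a_j$ once $(1,2,i)$ has occurred as a value of $u$.

Fix $i$ with $5\le i\le n$. By Proposition~\ref{prop:touch} and
Theorem~\ref{thm:cent}, the value $(1,2,i)$ occurs in a given round with
probability at least $\frac1{21}\cdot\frac19=\frac1{189}$, independently of the
other rounds. So the probability that it never occurs is at most $1/(2N)$. With
probability at least $1/2$, therefore, no point is missed. Then $k=n$, and
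renaming each $a_j$ as $j$ turns \eqref{eq:inv} into $s$.
\end{proof}

\begin{lemma}\label{la:cpcost}
\algCP takes time $\mcO(N\log(N)(\mu+\rho))$ and stores $\mcO(1)$ group elements.
\end{lemma}
\begin{proof}
Each value of $u$ is obtained from the previous one by a single conjugation, so a
round takes time $\mcO(N(\mu+\rho))$.
\end{proof}

\subsection{Evaluation of images}\label{sec:image}

In this subsection $G$ is arbitrary, $n\ge9$, and $g,c\in G$ satisfy the
relations~\eqref{eq:pres}. Thus there is a homomorphism
$\varphi\colon\Alt_n\to G$ with $\varphi(s)=g$ and $\varphi(t)=c$.

\begin{lemma}\label{la:phi}
For $\pi\in\Alt_n$, the element $\varphi(\pi)$ can be computed with
$\mcO(n\log n)$ group operations, storing $\mcO(1)$ group elements.
\end{lemma}
\begin{proof}
A cycle $(a_1,\dots,a_m)$ avoiding $1$ equals $(1,a_1)\cdots(1,a_m)(1,a_1)$, and
$(1,a_2,\dots,a_m)=(1,a_2)\cdots(1,a_m)$. So we can write $\pi$ as a product of
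at most $n$ factors $(1,i)(1,j)=t_i^{-1}t_j$, where $t_i:=(1,2)(1,i)$. Here
$t_2=1$, and for $i\ge3$ the element $t_i=(1,2,i)$ is $t^{s^{i-3}}$ or its
inverse, according as $(n-3)(i-3)$ is even or odd. Hence each $\varphi(t_i)$
needs $\mcO(\log n)$ operations.
\end{proof}

In the other direction, we determine a permutation from the images of about
$\log_2n$ sets. Split $\{1,\dots,n\}$ into the halves
$B:=\{1,\dots,\lceil n/2\rceil\}$ and $B':=\{\lceil n/2\rceil+1,\dots,n\}$. Let
$w\in\Sym_n$ be the perfect shuffle, which maps $B$ onto the odd and $B'$ onto
the even numbers, preserving the order in each half. It doubles the distance
between two points of the same half, and all distances are less than $n$.
Therefore any two points are separated by one of the sets
\[
  B_j:=B^{w^{-j}},\qquad 0\le j<\lceil\log_2n\rceil .
\]

Choose $f,f'\in\Alt_n$ with $\fix f=B$, $\fix f'=B'$ and no cycles of length $3$.
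This is possible because the half to be moved has $m\ge4$ points: use an
$m$-cycle if $m$ is odd, and cycles of lengths $2$ and $m-2$ if $m$ is even. Put
$f_j:=f^{w^{-j}}$ and $f'_j:=(f')^{w^{-j}}$. Finally, let
\[
  D:=\{\,t^{s^it^e} : 0\le i\le n-3,\ 0\le e\le2\,\}.
\]
The supports of these $3$-cycles are precisely the $3$-sets which contain at
least two of the points $1,2,3$.

\begin{algorithm}[\algIm]
\textit{Input:} $g,c$ and $n$ as above, and an element $x\in G$.\\
\textit{Output:} A permutation $\pi\in\Sym_n$ or \fail.\\
\textit{Algorithm:}
\begin{enumerate}
\item For each $j$ with $0\le j<\lceil\log_2n\rceil$, let $U$ be the union of the
supports of those $d\in D$ for which $\varphi(d)$ commutes with $\varphi(f_j)^x$.
Define $U'$ in the same way from $f'_j$. Set $E_j:=U$ if $U\ne\emptyset$, and
$E_j:=\{1,\dots,n\}\setminus U'$ otherwise.
\item Return the permutation $\pi$ with $B_j^\pi=E_j$ for all $j$, or \fail if
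there is none.
\end{enumerate}
\end{algorithm}

There is at most one such $\pi$, since the $B_j$ separate the points. To find it,
label every point once by the binary number recording which $B_j$ contain it and
once by the number recording which $E_j$ contain it, and match the labels using a
table of length less than $2n$.

\begin{lemma}\label{la:image}
If $G\in\{\Alt_n,\Sym_n\}$ and $(g,c)=(s,t)$, then \algIm returns $x$.
\end{lemma}
\begin{proof}
Here $\varphi$ is the inclusion. A permutation commutes with a $3$-cycle $d$ if
and only if it acts on $\supp d$ as a power of $d$. As $f_j^x$ has no cycle of
length $3$, it commutes with $d$ if and only if
$\supp d\subseteq\fix f_j^x=B_j^x$. The same holds for $(f'_j)^x$ and the
complement of $B_j^x$. Exactly one of these two complementary sets contains at
least two of the points $1,2,3$. That set, having more than two points, is the
union of the sets $\supp d$ with $d\in D$ which it contains, while the other
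contains no such set. In either case $E_j=B_j^x$.
\end{proof}

\begin{lemma}\label{la:imagecost}
\algIm uses $\mcO(n\log n)$ group operations and stores $\mcO(1)$ group elements.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{la:phi} to the five even permutations $f_0,f_1,f'_0,f'_1$ and
$w^{-2}$. Conjugation by $\varphi(w^{-2})$ then leads from
$\varphi(f_j),\varphi(f'_j)$ to $\varphi(f_{j+2}),\varphi(f'_{j+2})$. For each
$j$, running through the elements $\varphi(d)=c^{g^ic^e}$ takes $\mcO(n)$
operations.
\end{proof}

\subsection{Construction of the isomorphism}

\begin{algorithm}[\algVer]
\textit{Input:} A group $G=\langle X\rangle$, elements $g,c\in G$ and an integer
$n\ge9$.\\
\textit{Output:} \textsc{true} or \textsc{false}.\\
\textit{Algorithm:} Return \textsc{false} as soon as one of the following checks
or a call to \algIm fails, and \textsc{true} otherwise.
\begin{enumerate}
\item Check that $c\ne1$ and that $g,c$ satisfy \eqref{eq:pres}. Let $\varphi$ be
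as in Section~\ref{sec:image}.
\item For each $x\in X$, set $\pi_x:=\algIm(g,c,n,x)$ and check that
$g^x=\varphi(s^{\pi_x})$ and $c^x=\varphi(t^{\pi_x})$.
\item For each $x\in X$ with $\pi_x$ even, check that $x=\varphi(\pi_x)$. For
each $x\in X$ with $\pi_x$ odd, check that $xx_0=\varphi(\pi_x\pi_{x_0})$, where
$x_0$ is the first generator with $\pi_{x_0}$ odd.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{la:verify}
If $G\in\{\Alt_n,\Sym_n\}$ and $(g,c)=(s,t)$, then \algVer returns \textsc{true}.
Conversely, if it returns \textsc{true} on any input, then there is an
isomorphism $\lambda$ from $G$ onto $\Alt_n$ or $\Sym_n$ with $\lambda(g)=s$,
$\lambda(c)=t$ and $\lambda(x)=\pi_x$ for $x\in X$. Both $\lambda$ and
$\lambda^{-1}$ can be evaluated with $\mcO(n\log n)$ group operations.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{la:image}. Suppose now that all checks
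are passed. Since $\Alt_n$ is simple and $c\ne1$, the map $\varphi$ is injective.
By Step~2 its image $H$ is normal in $G$, and for every $y\in G$ there is
$\lambda(y)\in\Sym_n$ with
\[
  \varphi(a)^y=\varphi\bigl(a^{\lambda(y)}\bigr)\quad\text{for all }a\in\Alt_n .
\]
As $\Alt_n$ has trivial centraliser in $\Sym_n$, the element $\lambda(y)$ is
unique. Hence $\lambda$ is a homomorphism, $\lambda(x)=\pi_x$ for $x\in X$, and
$\lambda(\varphi(a))=a$ for $a\in\Alt_n$.

If all $\pi_x$ are even, then $G=H$ by Step~3, and $\lambda=\varphi^{-1}$.
Otherwise $\lambda$ maps $G$ onto $\Sym_n$. Step~3 then shows that $x_0H$
generates $G/H$ and that $x_0^2\in H$. So $|G|\le n!$, and $\lambda$ is
bijective.

Identifying $G$ with $\lambda(G)$, we see from Lemma~\ref{la:image} that \algIm
computes $\lambda$. Moreover, $\lambda^{-1}(\pi)$ is $\varphi(\pi)$ for even
$\pi$ and $\varphi(\pi\pi_{x_0})x_0^{-1}$ for odd $\pi$. The costs are given by
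Lemmas~\ref{la:imagecost} and~\ref{la:phi}.
\end{proof}

\begin{lemma}\label{la:verifycost}
\algVer uses $\mcO(|X|\,n\log n)$ group operations and stores $\mcO(1)$ group
elements.
\end{lemma}
\begin{proof}
Step~1 needs $\mcO(n)$ operations if the conjugates $c^{g^j}$ are formed one
after another. Each generator then requires one call to \algIm and three values
of $\varphi$.
\end{proof}

It remains to put the three steps together.

\begin{algorithm}[\algMain]\label{alg:main}
\textit{Input:} A group $G=\langle X\rangle$, $N\in\N$ and $0<\veps<1$.\\
\textit{Output:} A degree, standard generators and an isomorphism, or \fail.\\
\textit{Algorithm:} Make up to $\lceil10^8\log\veps^{-1}\rceil$ passes through
the following steps, and return \fail if none of them gives a result.
\begin{enumerate}
\item Set $c,v:=\algTC(G,N)$.
\item Set $g,k:=\algCP(G,c,v,N)$.
\item If $9\le k\le N$ and $\algVer(G,g,c,k)$ returns \textsc{true}, then return
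$k$, the pair $g,c$ and the isomorphism $\lambda$ of Lemma~\ref{la:verify}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{la:verify}, every result other than \fail is correct, and
$\lambda^{\pm1}$ can be evaluated as stated. Let $G$ be isomorphic to $\Alt_n$ or
$\Sym_n$ with $9\le n\le N$. By Lemmas~\ref{la:tc}, \ref{la:cp}
and~\ref{la:verify}, a pass gives a result with probability at least
$10^{-5}\cdot21^{-2}\cdot2^{-1}>10^{-8}$. The passes are independent, so the
probability that all of them fail is at most $\veps$. For any $G$,
Lemmas~\ref{la:tccost}, \ref{la:cpcost} and~\ref{la:verifycost} show that a pass
takes time $\mcO(N\log(N)(|X|\mu+\rho))$ and stores $\mcO(1)$ group elements.
\end{proof}

\section{Probability estimates}\label{sec:prob}

We now prove the three estimates used above. Throughout, $n\ge9$ and
$G\in\{\Alt_n,\Sym_n\}$.

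\subsection{Involutions moving few points}

For large $n$ the following is a weak form of \cite[Theorem~1.1]{NP}.

\begin{proposition}\label{prop:inv}
With probability at least $10^{-5}$, a random element $x\in G$ has even order and
$x^{|x|/2}$ moves at most $\sqrt n+1$ points.
\end{proposition}
\begin{proof}
If $n\le10^4$, consider the products of two transpositions and a cycle of odd
length $\ell\in\{n-4,n-5\}$, all three disjoint. There are
$n!/(8\ell)>10^{-5}\,n!$ of them. They are even, and they power to involutions
moving $4\le\sqrt n+1$ points.

Now let $n>10^4$. Put $L:=8\log n>73$, and let $b$ be the power of $2$ with
$L/2<b\le L$. Let $m\le\sqrt n$ be a positive multiple of $b$, and let $\gamma$
be one of the $n!/(m\,(n-m)!)$ cycles of length $m$. As $n-m\ge2$, the
probability that $\gamma$ is a cycle of $x$ is $(n-m)!/n!$ in both groups. Given
this, the restriction of $x$ to the other points is uniformly distributed in
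$\Sym_{n-m}$ or in $\Sym_{n-m}\setminus\Alt_{n-m}$. The expected number of cycles
of length $\ell$ is at most $1/\ell$ in the first case, and hence at most
$2/\ell$ in the second. So the conditional probability that $x$ has a further
cycle of length divisible by $b$ is at most
\[
  \sum_{1\le j\le n/b}\frac2{jb}\le\frac2b\Bigl(1+\log\frac nb\Bigr)
  \le\frac{2\log n}{b}<\frac12 .
\]
If there is no such cycle, then $|x|/2$ is divisible by the length of every cycle
of $x$ other than $\gamma$, so $x^{|x|/2}$ moves exactly $m$ points.

The events that $\gamma$ is the only cycle of $x$ of length divisible by $b$ are
disjoint for different $\gamma$. Summing over all $\gamma$ and all $m=jb$ shows
that the required probability is at least
\[
  \sum_{1\le j\le\sqrt n/b}\frac1{2jb}\ge\frac1{2L}\log\frac{\sqrt n}{L}
  =\frac1{32}-\frac{\log L}{2L}\ge\frac1{32}-\frac{\log73}{146}>10^{-3}.
  \qedhere
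\]
\end{proof}

\subsection{Touching conjugates}

The next result takes the place of \cite[Theorem~1.3]{JLNP}. Its proof does not
depend on the cycle type, so it serves for involutions and $3$-cycles alike.

\begin{proposition}\label{prop:touch}
Let $N\ge n$, and let $y\in G$ move $m$ points, where $2\le m\le\sqrt n+1$. Then
$\algNC(G,y,N)$ succeeds with probability at least $1/21$. Given success, its
output is uniformly distributed among the $r\in G$ for which $y$ and $y^r$ touch.
\end{proposition}
\begin{proof}
For random $r\in G$ the support of $y^r$ is a uniformly distributed $m$-set. Let
$q$ be the probability that $[y,y^r]\ne1$. This event forces the supports to
meet, so $q\le Q:=\min\{1,m^2/n\}$. Put $\ell:=m-1\le\sqrt n\le n/3$. The
probability that $y$ and $y^r$ touch is
\begin{align*}
  p=\frac{m\binom{n-m}{m-1}}{\binom nm}
  &=\frac{m^2}{n}\prod_{i=1}^{\ell}\Bigl(1+\frac{\ell}{n-\ell-i}\Bigr)^{-1}\\
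  &\ge\frac{m^2}{n}\exp\Bigl(-\frac{\ell^2}{n-2\ell}\Bigr)\ge e^{-3}Q .
\end{align*}
Touching permutations do not commute, by Lemma~\ref{la:touch}\,(1). Hence every
$r$ for which $y$ and $y^r$ touch is returned with the same probability
$|G|^{-1}\sum_{j=0}^{N-1}(1-q)^j$. Since $NQ\ge4$, the probability of success is
\[
  p\sum_{j=0}^{N-1}(1-q)^j\ge e^{-3}\bigl(1-(1-Q)^N\bigr)
  \ge e^{-3}(1-e^{-4})>\frac1{21}. \qedhere
\]
\end{proof}

\subsection{The centraliser of a $3$-cycle}

\begin{proof}[Proof of Theorem~\ref{thm:cent}]
Let $C:=\Cent_G(c)$. Lemma~\ref{la:touch}\,(2) gives $c^h=(c^r)^{(cc^r)^2}=c$, so
$h\in C$. For $a\in C$, replacing $r$ by $ar$ leaves $c^r$ unchanged and replaces
$h$ by $ah$. Hence all elements of $C$ arise from equally many $r$, which proves
(1).

For (2), choose a point $i'\ge5$ different from $i$ and put $z:=(4,i,i')$. Then
$\langle c,z\rangle$ is a subgroup of $C$ of order $9$. It suffices to find an
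element with the required property in each coset $h_0\langle c,z\rangle$ with
$h_0\in C$. After multiplying by a power of $c$, we may assume that $h_0$ fixes
$1$, $2$ and $3$. Let $j\ge1$ be least with $4^{h_0^j}\in\supp z$, so that
$j\le n$, and let $z^e$ map this point to $i$. The points $4^{h_0^l}$ with
$1\le l<j$ are fixed by $z$. Therefore $(h_0z^e)^j$ maps $4$ to $i$ and fixes $1$
and $2$, so it conjugates $(1,2,4)$ to $(1,2,i)$.
\end{proof}

\end{document}
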